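# A direct proof of the Seiberg–Witten constraint on Lefschetz fibrations with four-dimensional fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno, Lin, Mukherjee and Muñoz-Echániz proved a mod 2 congruence between the Dirac index of a six-dimensional Lefschetz fibration and the second Stiefel–Whitney class of its bundle $H^+$. They deduced an obstruction to relations among Dehn twists in 4-manifolds. We give a simpler proof of both results, in the same generality. With Eguchi–Hanson metrics near the critical points, the fiberwise Seiberg–Witten moduli spaces close up to a surface, and the congruence is the relation $w_2=w_1^2$ on that surface. No Bauer–Furuta invariant, gluing formula or local index theorem is needed.

## 1. Introduction

A smoothly embedded sphere $S$ of square $-2$ in an oriented 4-manifold $X$ determines a Dehn twist $\tau_S$, the monodromy of a degeneration that collapses $S$ to a node. Konno, Lin, Mukherjee and Muñoz-Echániz [KLMM] found an obstruction to relations among these twists in $\pi_0\mathrm{Diff}(X)$. They used it to produce smoothly nontrivial Torelli symplectomorphisms, answering a question of Donaldson. Further applications appear in [YZ].

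This article reproves the two main theorems of [KLMM], stated below as Theorems 1 and 2. The examples to which they are applied there are not revisited.

### 1.1. Relations among Dehn twists

Let $X$ be a closed oriented 4-manifold with $b^+\ge3$. Let $S_1,\dots,S_n$ be $(-2)$-spheres whose reflections $R_i=\tau_{S_i}^*$ of $H^2(X;\mathbb R)$ satisfy $R_n\cdots R_1=1$. Let $\mathcal E\simeq SO(b^+)$ be a component of the space of ordered bases of maximal positive subspaces of $H^2(X;\mathbb R)$. Let $\mathcal E_i\subset\mathcal E$ consist of the bases orthogonal to $S_i$.

Choose $e_0\in\mathcal E$, put $e_i=R_ie_{i-1}$, and choose paths $\gamma_i$ from $e_{i-1}$ to $\mathcal E_i$. Following $\gamma_i$, and then $R_i\gamma_i$ backwards, leads from $e_{i-1}$ to $e_i$. Together these paths form a loop. Its class is the *spin number*
$$\Delta(S_1,\dots,S_n)\in\pi_1\mathcal E=\mathbb Z/2 .$$

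For a spin-c structure $\mathfrak s$ on $X$, write $d(\mathfrak s)=\frac14\big(c_1(\mathfrak s)^2-2\chi(X)-3\sigma(X)\big)$.

**Theorem 1** ([KLMM, Theorem 2]). *Let $(X,\mathfrak s)$ be a closed simply connected spin-c 4-manifold with $d(\mathfrak s)=0$ and $\mathrm{SW}(X,\mathfrak s)$ odd. Suppose that $32$ divides $c_1(\mathfrak s)$ and $\sigma(X)$. Let $S_1,\dots,S_n$ be $(-2)$-spheres with $c_1(\mathfrak s)\cdot S_i=0$. If $\tau_{S_1}\cdots\tau_{S_n}$ is smoothly isotopic to the identity, then $\Delta(S_1,\dots,S_n)=0$.*

The hypotheses force $b^+\equiv7\pmod 8$, so $\Delta$ is defined.

### 1.2. Lefschetz fibrations in dimension 6

Let $E$ be a closed oriented 6-manifold and $\Sigma$ a closed connected oriented surface. A *Lefschetz fibration* $f:E\to\Sigma$ is a smooth map whose critical points lie in distinct fibers and have the form $z_1^2+z_2^2+z_3^2$ in oriented charts. Write $X_t=f^{-1}(t)$, and $X$ for a regular fiber.

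Over the regular values, let $H^+(f)$ be a maximal positive subbundle of the flat bundle with fibers $H^2(X_t;\mathbb R)$. Near a critical value with vanishing sphere $S$, the fibration is a product outside a neighborhood of the critical point. The flat bundle therefore has the constant subbundle $S^\perp=H^2_c(X\setminus S;\mathbb R)$. We take $H^+(f)$ to be a constant maximal positive subspace of $S^\perp$ there. This extends $H^+(f)$ over $\Sigma$.

For a spin-c structure $\mathfrak s_E$ on $E$ with $c=c_1(\mathfrak s_E)$, the Dirac index is
$$\operatorname{ind}D^+(E,\mathfrak s_E)=\tfrac1{48}\big(c^3-c\,p_1(E)\big)[E].\tag{1}$$
The opposite sign is used in [KLMM], which makes no difference mod 2.

**Theorem 2** ([KLMM, Theorem 3]). *Let $f:E\to\Sigma$ be a Lefschetz fibration whose regular fiber $X$ is connected, with $b_1(X)=0$ and $b^+(X)\equiv3\pmod4$. Let $\mathfrak s_E$ be a spin-c structure on $E$ whose restriction $\mathfrak s$ to $X$ has $d(\mathfrak s)=0$ and $\mathrm{SW}(X,\mathfrak s)$ odd. Then*
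$$\operatorname{ind}D^+(E,\mathfrak s_E)\equiv w_2(H^+(f))[\Sigma]\pmod 2 .$$

The case without critical points is due to Baraglia and Konno [BK, Corollary 1.3]. The proof below includes that case and does not assume it.

### 1.3. Outline and comments

The proof in [KLMM] removes the singular fibers and shows that the resulting boundary terms vanish. This takes three steps:

- a framed family Bauer–Furuta invariant, with a change-of-framing formula;
- its vanishing for a Dehn twist, by relative invariants, a family excision theorem along $\mathbb{RP}^3$, and a $\mathrm{Pin}(2)$-equivariant stable homotopy result from [LM];
- a holonomy computation with the Bismut–Freed local index theorem.

We keep the singular fibers, as orbifolds, and give the nearby fibers Eguchi–Hanson metrics around their vanishing spheres. The curvature blows up, but the parts of it that enter the Weitzenböck formulas vanish. The basic estimates are therefore uniform over $\Sigma$. Consequently index bundles extend across the critical values, and the moduli space closes up to a surface $\pi:\mathcal M\to\Sigma$ of odd degree. Its tangent bundle is
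$$T\mathcal M=\pi^*T\Sigma+(\pi^*\operatorname{Ind}D\otimes\mathcal L)_{\mathbb R}-\pi^*H^+(f)-\mathbb R\quad\text{in }KO(\mathcal M),\tag{2}$$
where $D$ is the fiberwise Dirac operator and $\mathcal L$ is a complex line bundle. Theorem 2 follows on taking $w_2$. We never need to show that a solution on a singular fiber deforms to the nearby fibers.

Beyond standard elliptic theory, the inputs are the Eguchi–Hanson metric with its Sobolev inequality, the Atiyah–Singer theorem for smooth families, and the textbook facts on the Seiberg–Witten equations listed in §4.1.

Several ideas are borrowed. The stable tangent bundle of a family moduli space is exploited in [KM], [KLMM] and [Ba]; an analogue of (2) for smooth bundles is in [Ba, §2.1]. Resolving nodes after a double cover is due to Atiyah [At], and is used in family Seiberg–Witten theory by Smirnov [Sm], following Kronheimer. The construction of index bundles follows [AS]. The compactness arguments are of a kind familiar from connected sums [DK, Chapter 7]; see [Ma] for a general elliptic theory on orbifold resolutions.

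Section 2 identifies the spin number with $w_2$ and is needed only for Theorem 1. Section 3 treats the linear theory. Section 4 constructs $\mathcal M$ and proves both theorems.

## 2. The spin number as a characteristic class

The following identification is made in [KLMM, §2]. We prove it by lifting the reflections to a double cover.

**Proposition 2.1.** *Let $f:E\to S^2$ be a Lefschetz fibration with $b^+(X)\ge3$ and distinguished basis of vanishing spheres $S_1,\dots,S_n$. Then $\Delta(S_1,\dots,S_n)=w_2(H^+(f))[S^2]$.*

*Proof.* The spaces of maximal positive subspaces of $H^2(X;\mathbb R)$ and of $S_i^\perp$ are contractible, so $\mathcal E_i\subset\mathcal E$ is a homotopy equivalence. Since $R_i$ fixes $\mathcal E_i$, it has a unique lift $\tilde R_i$ to the connected double cover $\tilde{\mathcal E}$ that fixes the preimage of $\mathcal E_i$. This lift is an involution.

A lift of the path from $e_{i-1}$ to $e_i$ that starts at $\tilde e$ ends at $\tilde R_i\tilde e$. Thus $\Delta$ is the deck transformation $\tilde R_n\cdots\tilde R_1$. It also equals the inverse $\tilde R_1\cdots\tilde R_n$.

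Let $B\subset S^2$ be a disc containing the critical values. Over its regular values, the monodromies $\tilde R_i$ define a double cover of the flat bundle with fiber $\mathcal E$. Restricting to frames of $H^+(f)$ gives a spin structure. It extends over each critical value, because the constant frame there lies in $\mathcal E_i$ and so lifts to a closed loop.

Outside $B$ we may take $H^+(f)$ constant. The spin structure extends over $S^2$ exactly when a constant frame along $\partial B$ lifts to a closed loop, that is, when $\Delta=0$. Since the spin structure over $B$ is unique, this happens exactly when $w_2(H^+(f))=0$. ∎

## 3. Index bundles across the singular fibers

Throughout this section, $f$ and $\mathfrak s_E$ are as in Theorem 2.

### 3.1. The local model

Let $S^1$ act on pairs $(x,y)$, consisting of a column and a row vector in $\mathbb C^2$, by $(\lambda x,\lambda^{-1}y)$. Put $Z=\mathbb C^4/S^1$. Let $o\in Z$ be the image of the origin, and $Z(\rho)$ the image of the open ball of radius $\rho$. Up to constant factors, the hyperkähler moment map is
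$$\mu:Z\to\mathbb C\times\mathbb R,\qquad \mu[x,y]=(\zeta,s)=\big(\tfrac12yx,\ |x|^2-|y|^2\big).$$

We use the following facts [EH, Kr]. The map $\mu$ is a submersion away from $o$, and the quotient metrics on its fibers are hyperkähler. The fiber over $0$ is the flat cone $\mathbb C^2/\pm1$. All other fibers are rescaled copies of the Eguchi–Hanson space, a complete manifold asymptotic to this cone. In particular, with the complex orientation, every fiber has $\mathrm{Ric}=0$ and self-dual Weyl curvature $W^+=0$.

On a complete 4-manifold with $\mathrm{Ric}\ge0$ and Euclidean volume growth, compactly supported functions satisfy
$$\|h\|_4\le C\|dh\|_2\tag{3}$$
(apply [Br, Theorem 1.1] to $|h|^3$). This inequality also holds on the flat cone, and it is scale invariant. It therefore holds on all fibers of $\mu$ with one constant.

To relate $Z$ to a critical point, let
$$Y=\{(z,\zeta)\in\mathbb C^3\times\mathbb C: z_1^2+z_2^2+z_3^2=\zeta^2\}.$$
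Regard $z$ as a traceless $2\times2$ matrix with $-\det z=\sum z_i^2$. Then $(z,\zeta)\mapsto z+\zeta I$ identifies $Y$ with the matrices of rank at most one. In particular, $Y\setminus0=(\mathbb C^2\setminus0)^2/\mathbb C^*$ is simply connected.

Consider the proper map
$$\kappa:Z\to Y\times\mathbb R,\qquad \kappa[x,y]=(xy,s).$$
It is holomorphic on the fibers of $\mu$. It is a diffeomorphism over $(Y\setminus0)\times\mathbb R$, because a nonzero $xy$ determines $(x,y)$ up to $\lambda\in\mathbb C^*$, and $s$ then determines $|\lambda|$. The preimage of $(0,s)$ is $o$ if $s=0$, and a 2-sphere otherwise.

Thus $\kappa$ identifies the quadric $\sum z_i^2=t$ with $\mu^{-1}(\pm\sqrt t,0)$. Both signs give the same metric on the quadric. Indeed, for $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the isometry $(x,y)\mapsto(Jy^T,x^TJ)$ descends to $Z$ and covers $(z,\zeta,s)\mapsto(z,-\zeta,-s)$.

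### 3.2. Two families

Give the fibers of $f$ these metrics near the critical points, and extend by a partition of unity. The singular fibers become compact Riemannian orbifolds.

Together with a spin structure on $\Sigma$, the structure $\mathfrak s_E$ induces a spin-c structure on the vertical tangent bundle away from the critical points, with determinant $\det\mathfrak s_E$. Trivialize $\det\mathfrak s_E$ near the critical points, and fix a unitary connection $A_0$ on it that is trivial there.

A second family will serve only to compute the Dirac index. Let $\tilde\Sigma\to\Sigma$ be a double cover branched over the critical values and, if their number is odd, over one regular value. Let $\tilde E\to\tilde\Sigma$ be the pullback of $E$. Above a small ball around a critical point, $\tilde E$ is a neighborhood $N$ of $0\in Y$. In $\tilde E\times[0,1]$, replace each $N\times[0,1]$ by its preimage under $\kappa$. This gives a compact space with maps
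$$\widehat E\to\tilde\Sigma\times[0,1],\qquad r:\widehat E\to E .$$
The slice $\widehat E_0$ is $\tilde E$, and the slice $\widehat E_1$ is a smooth fiber bundle over $\tilde\Sigma$.

Pull the fiber metrics back to $\widehat E$, and use a cutoff to replace them by those of $Z$ near $r^{-1}(\operatorname{Crit}f)$. This changes nothing on $\widehat E_0$. Pull back $A_0$ and the spin-c structure as well. On the simply connected set $(N\setminus0)\times[0,1]$, the spin-c structure comes from a spin structure. This must agree with the spin structure given by the hyperkähler structure of the fibers of $\mu$. Hence the spin-c structure extends over the 2-spheres, and is an orbifold spin-c structure on each singular fiber.

In either family, call the singular points of the fibers *nodes*. Write $X_t^\circ$ for the fiber $X_t$ with its node, if any, removed. Smoothness on $X_t$ is meant in the orbifold sense, so the usual elliptic and Hodge theory applies on each fiber.

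Each compact subset of $X_t^\circ$ has a product neighborhood in the total space, which we use to compare sections on nearby fibers. A family of sections is *continuous* if it varies continuously in $C^\infty_{\rm loc}$ away from the nodes. The metrics are continuous in this sense, and on $E$ they are smooth over the regular values. A *test section* is a continuous family of sections that vanishes near the set of nodes.

### 3.3. Uniform estimates

On each fiber we have the Dirac operator $D:\Gamma(S^+)\to\Gamma(S^-)$ of $A_0$, and the operator
$$\delta=(d^*,d^+):i\Omega^1\to i\Omega^0\oplus i\Omega^+ .$$
Let $P$ denote $D$, $\delta$, $\delta\oplus D$, or the formal adjoint of one of these.

**Lemma 3.1.** *The following hold on all fibers of both families, with one constant $C$.*

*(a) For small $\rho$, the part of the fiber in $Z(\rho)$ has volume at most $C\rho^4$.*

*(b) Functions satisfy $\|h\|_4\le C(\|dh\|_2+\|h\|_2)$.*

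*(c) Smooth sections satisfy $\|u\|_4\le C(\|Pu\|_2+\|u\|_2)$.*

*(d) If $u,v\in L^2(X_t)$ and $Pu=v$ weakly on $X_t^\circ$, then $Pu=v$ weakly on $X_t$.*

*Proof.* (a) The map $\mu$ is a submersion along the compact shell $\overline{Z(1)}\setminus Z(\frac12)$, so its fibers meet the shell in sets of bounded volume. Rescale and sum over dyadic shells.

(b) Use a partition of unity on the compact total space. Apply (3) near the nodes, and the Euclidean Sobolev inequality in finitely many product charts elsewhere.

(c) The Weitzenböck formulas on spinors, 1-forms and self-dual 2-forms involve only $\mathrm{Ric}$, $W^+$ and $F_{A_0}$. These vanish near the nodes, so they are uniformly bounded. Hence $\|\nabla u\|_2\le C(\|Pu\|_2+\|u\|_2)$. Now apply (b) to $|u|$, using Kato's inequality $|d|u||\le|\nabla u|$.

(d) A cutoff at distance $\rho$ from the vertex of $\mathbb C^2/\pm1$ has differential of $L^2$ norm $O(\rho)$. Every smooth section on $X_t$ is therefore an $L^2_1$ limit of sections compactly supported in $X_t^\circ$. ∎

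**Definition 3.2.** Pull back either family by a continuous map from a compact metric space $T$ to its base. The spinors may be twisted by a Hermitian line bundle on $T$. A family of operators $L_t=P_t+V_t$, $t\in T$, is *tame* if $V_t$ is a continuous family of real-linear bundle maps, smooth on each $X_t$, with $\sup_t\|V_t\|_8<\infty$.

The formal adjoint of a tame family is tame.

**Lemma 3.3.** *Let $L$ be tame, let $t_j\to t$, and let $u_j$ be smooth sections on $X_{t_j}$ with $\|u_j\|_2+\|L_{t_j}u_j\|_2$ bounded. Then $\|u_j\|_4$ is bounded, and a subsequence converges in $L^2_{\rm loc}(X_t^\circ)$ to a section $u$ with $\|u\|_2=\lim\|u_j\|_2$.*

*If moreover $L_{t_j}u_j\to v$ in $L^2_{\rm loc}(X_t^\circ)$, with $v$ smooth on $X_t$, then $u$ is smooth on $X_t$ and $L_tu=v$.*

*Proof.* Hölder's inequality gives
$$\|Vu\|_2\le\|V\|_8\,\|u\|_2^{1/2}\,\|u\|_4^{1/2}.$$
Inserting this in Lemma 3.1(c) bounds $\|u_j\|_4$. Interior elliptic estimates and Rellich's theorem give the convergent subsequence. No norm is lost at the node, since Lemma 3.1(a) gives
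$$\int_{X_{t_j}\cap Z(\rho)}|u_j|^2\le C\rho^2\|u_j\|_4^2 .$$
The last assertion follows from Lemma 3.1(d) and elliptic regularity. ∎

A *bordering* of $L:\Gamma(F_0)\to\Gamma(F_1)$ is a family
$$\widehat L_t=\begin{pmatrix}L_t&Q_t\\ Q'_t&M_t\end{pmatrix}:\Gamma(F_0)\oplus\mathbb R^l\to\Gamma(F_1)\oplus\mathbb R^m .$$
Here the columns of $Q$ are test sections, the rows of $Q'$ are $L^2$ pairings with test sections, and $M$ is a continuous matrix.

**Corollary 3.4.** *Let $\widehat L$ be a bordering of a tame family. If $t_j\to t$, then any sequence of unit vectors in $\ker\widehat L_{t_j}$ subconverges to a unit vector in $\ker\widehat L_t$. Injectivity and surjectivity of $\widehat L_t$ are open conditions on $t$.*

*Proof.* Pass to a subsequence along which the $\mathbb R^l$ components converge, and apply Lemma 3.3. This proves the first claim, and hence the openness of injectivity. By the Fredholm alternative, $\widehat L_t$ is surjective exactly when its formal adjoint is injective. That adjoint is a bordering of $L^*$. ∎

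### 3.4. The index bundle

A *stabilization* of $L$ consists of a vector bundle $U\to T$ and linear maps $Q_t:U_t\to\Gamma(X_t;F_1)$ such that $Q$ takes continuous sections of $U$ to test sections, and every
$$L_t+Q_t:\Gamma(F_0)\oplus U_t\to\Gamma(F_1)$$
is surjective.

**Proposition 3.5.** *Every tame family has a stabilization. For any stabilization, the spaces $K_t=\ker(L_t+Q_t)$ form a vector bundle, topologized by $L^2_{\rm loc}$ convergence away from the nodes. The class*
$$\operatorname{Ind}L=K-U\in KO(T)$$
*is independent of the stabilization. It is additive, commutes with pullback, and is invariant under tame homotopy. For complex-linear families the same holds in $K(T)$.*

*Proof.* At a given $t$, finitely many test sections span the cokernel of $L_t$, since a section orthogonal to all test sections vanishes. By Corollary 3.4 they also span the cokernel nearby. Compactness of $T$ gives a stabilization.

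Fix $t$ and trivialize $U$ near it. Choose a map $\ell$ to $\mathbb R^m$, made of pairings with test sections and linear functionals on $U$, that is an isomorphism on $K_t$. The bordering $(L+Q,\ell)$ is bijective at $t$, and hence nearby. So $\ell$ identifies the nearby kernels with $\mathbb R^m$.

The inverse identification is continuous. Let $t_j\to t'$ in this neighborhood, and let $v_j\in K_{t_j}$ satisfy $\ell v_j=e\ne0$. By Corollary 3.4, $v_j/\|v_j\|$ subconverges to a unit vector $v\in K_{t'}$, and then $e/\|v_j\|\to\ell v\neq0$. It follows that $v_j$ converges to the unique element of $K_{t'}$ mapping to $e$. Thus the maps $\ell$ are local trivializations with continuous transition functions.

For a second stabilization $(U',Q')$, there is an exact sequence of bundles
$$0\to\ker(L+Q)\to\ker(L+Q+Q')\to U'\to0,$$
which gives independence of the stabilization. Additivity and compatibility with pullback are immediate. Homotopy invariance follows by working over $T\times[0,1]$. ∎

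When there are no nodes, this is the analytic index of [AS]. We now compute it for $\delta$ and $D$ over $\Sigma$. Fix a test function $\theta$ on $E$ with positive integral on every fiber.

**Proposition 3.6.** *The operator $\delta$ is injective on every fiber, and $\operatorname{Ind}\delta=-\mathbb R-H^+(f)$.*

*Proof.* A singular fiber is homeomorphic to $X/S$, so its real cohomology has $H^1=0$ and $H^2=S^\perp$. By Hodge theory, $\delta$ is injective on every fiber. Its cokernel consists of the constants and the self-dual harmonic forms, and the latter represent a maximal positive subspace of $H^2$.

Represent the classes $e\in H^+(f)_t$ by closed forms $\omega_e$ on $X_t$, linearly and continuously in $e$. Near a critical value, use fixed compactly supported forms in the product region. Patch the local choices by a partition of unity on $\Sigma$. Define
$$Q(\lambda,e)=(i\lambda\theta,\ i\omega_e^+),\qquad(\lambda,e)\in\mathbb R\oplus H^+(f)_t .$$
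The intersection pairing between any two maximal positive subspaces is nondegenerate. Hence $Q$ maps isomorphically onto the cokernel of $\delta$, and is a stabilization with $K=0$. ∎

**Proposition 3.7.** $c_1(\operatorname{Ind}D)[\Sigma]=\operatorname{ind}D^+(E,\mathfrak s_E)$.

*Proof.* Apply Proposition 3.5 over $\tilde\Sigma\times[0,1]$. It shows that the pullback of $\operatorname{Ind}D$ to $\tilde\Sigma$ is the Dirac index of the smooth bundle $\widehat E_1$. By the families index theorem [AS], the Chern character of that index is the fiber integral of $e^{r^*c/2}\hat A(T^v)$, where $T^v$ is the vertical tangent bundle. Thus
$$2\,c_1(\operatorname{Ind}D)[\Sigma]=\frac1{48}\int_{\widehat E_1}r^*c\,\big(r^*c^2-p_1(T^v)\big).$$
Represent $c$ by the Chern form of $A_0$, which has compact support in $E^\circ=E\setminus\operatorname{Crit}f$. Over $E^\circ$, the map $r:\widehat E_1\to E$ is proper of degree two, and $T^v\oplus r^*f^*T\Sigma\cong r^*TE$. So $p_1(T^v)=r^*p_1(E)$ in real cohomology there, and the right side is twice (1). ∎

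## 4. Proof of the main theorems

### 4.1. The equations

Let $\eta$ be a uniformly bounded continuous family of imaginary self-dual 2-forms on the fibers of $f$. We require it to be smooth on each fiber, and smooth in $t$ over the regular values. For $u=(a,\phi)\in i\Omega^1(X_t)\oplus\Gamma(S^+)$, put
$$\mathcal F_t(u)=\big(d^*a,\ \ d^+a-q(\phi)+\eta_t,\ \ D\phi+a\cdot\phi\big),$$
where $q$ is the usual quadratic map. A *solution* is a smooth zero of $\mathcal F_t$. Since $b_1=0$, the Seiberg–Witten moduli space is the set of solutions modulo the action of $S^1$ on $\phi$.

The derivative of $\mathcal F_t$ at $u$ is $L_u=(\delta\oplus D)+V_u$, where the bundle map $V_u$ depends pointwise linearly on $u$. Let $k$ be the complex rank of $\operatorname{Ind}D$. By §3.4, on every fiber
$$\operatorname{ind}L_u=2k-1-b^+(X)=d(\mathfrak s)=0.\tag{4}$$
The image of $L_u$ is orthogonal to the constants in $i\Omega^0$. Call a solution *regular* if $\phi\ne0$ and the constants are the whole cokernel. By (4), a solution with $\phi\ne0$ is regular exactly when $\ker L_u=\mathbb R(0,i\phi)$.

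We use three standard facts; see [Mo] for the first two and [LL] for the third.

1. Solutions satisfy $\|\phi\|_\infty\le C$, where $C$ depends only on pointwise bounds for the scalar curvature, $F_{A_0}$ and $\eta_t$.
2. On a single fiber with $b^+>0$, for generic $\eta_t$, all solutions are regular and form finitely many orbits.
3. For a smooth family over a surface with $b^+>2$, a generic $\eta$ excludes solutions with $\phi=0$ and makes the parametrized moduli space transversely cut out. One may keep $\eta$ fixed on a closed set near which this already holds.

The proofs of the first two facts apply on the singular fibers too. For the first, apply the maximum principle in an orbifold chart. For the second, solutions with $\phi=0$ require $\eta_t\in\operatorname{im}d^+$, a condition of codimension $b^+$. At a solution with $\phi\neq0$, let $(h,\omega,\chi)$ be orthogonal to all variations of $a$, $\phi$ and $\eta_t$. Varying $\eta_t$ gives $\omega=0$, and the gauge variation $(dh,-h\phi)$ gives $dh=0$. Varying $\phi$ and $a$ then shows that $\chi$ is a harmonic spinor that vanishes wherever $\phi\ne0$. So $\chi=0$ by unique continuation on the connected manifold $X_t^\circ$. The Sard–Smale theorem and compactness on a fixed fiber then apply as usual.

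**Lemma 4.1.** *Solutions on all fibers satisfy a uniform bound $\|a\|_8+\|\phi\|_\infty\le C$. If $t_j\to t$, any sequence of solutions on $X_{t_j}$ subconverges in $C^\infty_{\rm loc}(X_t^\circ)$ to a solution on $X_t$.*

*Proof.* The first fact bounds $\|\phi\|_\infty$, and hence $\|d^+a\|_\infty$. If $\|a_j\|_2\to\infty$ along some sequence of solutions, then Lemma 3.3 applied to $a_j/\|a_j\|_2$ gives a nonzero element of $\ker\delta$ on some fiber. This contradicts Proposition 3.6. So $\|a\|_2$ is bounded, and by Lemma 3.1(c) so is $\|a\|_4$.

We now take one step of Moser iteration. Since $d^*a=0$, we have $\nabla^*\nabla a+\mathrm{Ric}(a)=2d^*d^+a$. Pairing with $|a|^2a$ and integrating by parts gives
$$\int|a|^2|\nabla a|^2\le C\int|a|^4+C\int|a|^2|\nabla a|\le C'+C'\Big(\int|a|^2|\nabla a|^2\Big)^{1/2}.$$
Thus $d|a|^2$ is bounded in $L^2$. Lemma 3.1(b), applied to $|a|^2$, bounds $\|a\|_8$.

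The equations now bound $(\delta\oplus D)u$ in $L^8$. Since $L^8_l$ is an algebra for $l\ge1$, elliptic bootstrapping bounds all derivatives of $u$ away from the nodes. This gives a subsequence converging on $X_t^\circ$. The limit satisfies the same $L^8$ and $L^\infty$ bounds, so it is a weak solution on $X_t$ by Lemma 3.1(d). The same bootstrapping in an orbifold chart shows that it is smooth. ∎

### 4.2. The moduli surface

Choose $\eta$ on each singular fiber as in the second fact. Extend it to a bounded family on $E$, by extending it as a 2-form with a partition of unity and taking self-dual parts.

**Proposition 4.2.** *Each critical value $t_*$ has a disc neighborhood $B$ with finitely many continuous families of regular solutions $u^1_t,\dots,u^m_t$, $t\in B$. For each $t\ne t_*$ in $B$, these represent every orbit of solutions on $X_t$ exactly once.*

*Proof.* Choose a test spinor $\psi$ whose Hermitian $L^2$ product $\langle\phi,\psi\rangle$ is nonzero on each of the finitely many orbits on $X_{t_*}$. By Lemma 4.1, it is nonzero for all solutions over a small disc $B$. Each orbit over $B$ then contains exactly one *normalized* solution, meaning one with $\langle\phi,\psi\rangle>0$. Put $\ell(a,\phi)=\operatorname{Im}\langle\phi,\psi\rangle$.

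*Claim. Let $t_j\to t_*$, and let $u_j,u_j'$ be normalized solutions on $X_{t_j}$ with the same limit $u$. Then for large $j$, we have $u_j=u_j'$ and this solution is regular.*

Let $v_j=\frac12(u_j+u_j')$. By Lemma 4.1, the operators $L_{v_j}$ and $L_u$ form a tame family over $\mathbb N\cup\{\infty\}$. The bordering $(L_u,\ell)$ is injective because $u$ is regular and normalized. By Corollary 3.4, $(L_{v_j},\ell)$ is injective for large $j$. Since $\mathcal F$ is quadratic,
$$L_{v_j}(u_j-u_j')=\mathcal F_{t_j}(u_j)-\mathcal F_{t_j}(u_j')=0,\qquad \ell(u_j-u_j')=0 .$$
Hence $u_j=u_j'=v_j$ and $\dim\ker L_{u_j}\le1$. This proves the claim.

By the claim and Lemma 4.1, after shrinking $B$ all solutions over it are regular. By the implicit function theorem and compactness, the normalized solutions then form a finite covering of $B\setminus t_*$.

Fix a compact subset of $X_{t_*}^\circ$ on which the normalized solutions on $X_{t_*}$ are distinct. For $B$ small, Lemma 4.1 shows that every normalized solution over $B$ is close on this set to exactly one of them. This splits the covering into subcoverings, one for each normalized solution $u$ on $X_{t_*}$, whose points converge to $u$ as $t\to t_*$. By the claim, each subcovering has at most one sheet. Complete each nonempty one by its limit $u$. ∎

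Keep $\eta$ fixed over slightly smaller discs, again denoted $B$, and make it generic elsewhere using the third fact. Let $\mathcal M$ be the moduli space over the regular values, together with the orbits of the limits $u^i_{t_*}$.

By Lemma 4.1 and Proposition 4.2, $\mathcal M$ is a closed surface, and its projection $\pi:\mathcal M\to\Sigma$ is a trivial covering over each $B$. Counting a generic fiber gives
$$\deg\pi\equiv\mathrm{SW}(X,\mathfrak s)\equiv1\pmod2.\tag{5}$$
The solutions form a principal circle bundle over $\mathcal M$. Let $\mathcal L$ be the associated line bundle for which $\phi$ is a well-defined section of $S^+\otimes\mathcal L$.

**Proposition 4.3.** *The identity (2) holds in $KO(\mathcal M)$.*

*Proof.* The operators $L_u$ descend to a family $L$ over $\mathcal M$, with spinors twisted by $\mathcal L$. By Lemma 4.1, the homotopy $(\delta\oplus D)+sV_u$, $s\in[0,1]$, is tame. Propositions 3.5 and 3.6 give
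$$\operatorname{Ind}L=(\pi^*\operatorname{Ind}D\otimes\mathcal L)_{\mathbb R}-\pi^*H^+(f)-\mathbb R .$$
It remains to show that $\operatorname{Ind}L=T\mathcal M-\pi^*T\Sigma$.

Over the regular values, choose $S^1$-invariant connections on the bundles of sections between which $\mathcal F$ acts. Let $\partial_\xi\mathcal F$ be the derivative of $\mathcal F$ in the direction $\xi\in T\Sigma$. Transversality says that, at a solution, the image of $(v,\xi)\mapsto Lv+\partial_\xi\mathcal F$ is exactly the orthogonal complement of the constants. Moreover,
$$T\mathcal M=\{(v,\xi):Lv+\partial_\xi\mathcal F=0\}\big/\mathbb R(0,i\phi).$$

Let $\beta:\Sigma\to[0,1]$ be a smooth function that vanishes near the critical values and equals $1$ outside the discs $B$. On $U=\pi^*T\Sigma\oplus\mathbb R$, define
$$Q(\xi,\lambda)=\beta\,\partial_\xi\mathcal F+(i\lambda\theta,0,0).$$
Then $L+Q$ is surjective: by transversality where $\beta\ne0$, and by regularity where $\beta=0$. So $Q$ is a stabilization. Its kernel bundle $K$ contains the trivial line $\mathbb R(0,i\phi)$, and $\lambda=0$ on $K$.

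Over the regular values, define
$$T\mathcal M\to K/\mathbb R(0,i\phi),\qquad[v,\xi]\mapsto[\beta v,\xi,0].$$
Where $\beta\ne0$, this is an isomorphism with inverse given by dividing by $\beta$. Where $\beta=0$, it is an isomorphism because both sides project isomorphically to $\pi^*T\Sigma$. Near a critical value it is the map $\xi\mapsto[0,\xi,0]$, so it extends to an isomorphism over all of $\mathcal M$. Hence $K-U=T\mathcal M-\pi^*T\Sigma$. ∎

### 4.3. Conclusion

*Proof of Theorem 2.* By (4), $k=(b^++1)/2$, which is even. Also $w(T\Sigma)=1$. Taking total Stiefel–Whitney classes in (2) gives
$$w(T\mathcal M)\,\pi^*w(H^+(f))=1+\pi^*c_1(\operatorname{Ind}D)+k\,c_1(\mathcal L)=1+\pi^*c_1(\operatorname{Ind}D)$$
in mod 2 cohomology. In degree one, this says $w_1(\mathcal M)=\pi^*w_1(H^+(f))$. In degree two, it therefore says
$$w_2(\mathcal M)+w_1(\mathcal M)^2=\pi^*\big(c_1(\operatorname{Ind}D)+w_2(H^+(f))\big).$$
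The left side vanishes on every closed surface. Evaluating on $[\mathcal M]$ and using (5), we obtain
$$c_1(\operatorname{Ind}D)[\Sigma]\equiv w_2(H^+(f))[\Sigma]\pmod 2.$$
Proposition 3.7 finishes the proof. ∎

*Proof of Theorem 1.* From $d(\mathfrak s)=0$ we get $b^++1=\frac14(c_1(\mathfrak s)^2-\sigma(X))\equiv0\pmod 8$.

Let $E_+$ be the Lefschetz fibration over a disc with vanishing spheres $S_1,\dots,S_n$ (see [Do]). Its boundary monodromy is $\tau_{S_1}\cdots\tau_{S_n}$. The given isotopy lets us attach the product of $X$ with a disc, which yields a Lefschetz fibration $f:E\to S^2$. Let $F\in H^2(E)$ be the pullback of the generator of $H^2(S^2)$.

Up to homotopy, $E_+$ is $X$ with 3-cells attached along the $S_i$. Also $H^j(E,E_+)=H^{j-2}(X)$. Since $X$ is simply connected, the sequence of the pair gives, for $\Lambda=\mathbb Z$ or $\mathbb Z/2$, an exact sequence
$$\Lambda\cdot F\to H^2(E;\Lambda)\to\{y\in H^2(X;\Lambda):y\cdot S_i=0\text{ for all }i\}\to0 .$$
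Hence $c_1(\mathfrak s)/32$ extends to an integral class $\tilde y$ on $E$. Since $c_1(\mathfrak s)$ is even, $X$ is spin, so $w_2(E)=mF \bmod 2$ for some integer $m$.

The class $c=32\tilde y+mF$ lifts $w_2(E)$, so it is $c_1(\mathfrak s_E)$ for some spin-c structure $\mathfrak s_E$. This restricts to $\mathfrak s$, because $H^2(X;\mathbb Z)$ is torsion free. Using $F^2=0$ and $(F\,p_1(E))[E]=3\sigma(X)$ in (1), we find
$$48\operatorname{ind}D^+(E,\mathfrak s_E)\equiv-3m\,\sigma(X)\equiv0\pmod{32}.$$
So the index is even. Theorem 2 and Proposition 2.1 give $\Delta(S_1,\dots,S_n)=0$. ∎
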